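# Inefficiency of the final prediction error criterion and efficient order selection for ARMA models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akaike's final prediction error (FPE) criterion is asymptotically efficient for choosing the order of an autoregression. Chan and Ing (2011) left open whether FPE or its variants have this property for autoregressive moving average (ARMA) models. It is shown here that they do not, for either independent- or same-realization prediction. If the moving average roots are kept at a fixed distance from the unit circle, criteria based on the number of parameters can lose an unbounded factor. If the distance shrinks with the order, FPE loses an unbounded factor by overfitting. A new criterion, which refits each model once to slightly perturbed data, is shown to satisfy an oracle inequality with leading constant one in both settings. In the second setting it is asymptotically efficient for every process in the class considered that is not itself ARMA.

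*AMS subject classifications.* Primary 62M10, 62M20; secondary 60G15, 41A20.

*Key words and phrases.* ARMA models, asymptotic efficiency, final prediction error, oracle inequality, same-realization prediction.

## 1. Introduction

The FPE criterion and AIC of Akaike [1, 2] are the standard tools for choosing a time series model for prediction. Their main justification is the theorem of Shibata [17]: when an infinite-order autoregression is approximated by finite autoregressive (AR) models, the selected model ultimately predicts an independent copy of the series as well as the best candidate. Ing and Wei [13] proved the same for the future of the observed series, and Jirak and Köstenberger [14] extended Shibata's theorem to dependent innovations. All these results concern AR candidates, whereas the criteria are routinely applied to ARMA candidates.

To formulate the problem, suppose that

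$$
y_t+\sum_{j\ge1}a_jy_{t-j}=\varepsilon_t,\qquad t\ge1,\tag{1.1}
$$

where $y_t=\varepsilon_t=0$ for $t\le0$ and $\mathrm E\varepsilon_t^2=\sigma^2$ for $t\ge1$. Put $A(z)=1+\sum a_jz^j$. An ARMA model of order $m=(p,q)$ is a set $\Pi_m$ of filters $R=\phi/\theta=\sum r_jz^j$ with $\deg\phi\le p$, $\deg\theta\le q$ and $r_0=1$. The prediction error of $R$ at time $t$ is $e_t(R)=\sum_jr_jy_{t-j}$. The least squares estimate $\hat R_m$ minimizes $S_n(R)=\sum_{t\le n}e_t^2(R)$ over $\Pi_m$, and FPE chooses, among the orders with $p+q\le K_n$, the minimizer of

$$
\frac{n+p+q}{n-p-q}\,S_n(\hat R_m).\tag{1.2}
$$

For a fixed or data-dependent order $\hat m$, let

$$
L_n(\hat m)=n\sigma^{-2}\{\mathrm Ee_{n+1}^2(\hat R_{\hat m})-\sigma^2\}.\tag{1.3}
$$

Let $L_n^0(\hat m)$ be the same quantity when $\hat R_{\hat m}$ is applied to an independent stationary version of the series. Following (4.1) and (4.2) of [13], $\hat m$ is *asymptotically efficient* for same-realization and for independent-realization prediction if, respectively,

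$$
\limsup_{n\to\infty}\frac{L_n(\hat m)}{\min_mL_n(m)}\le1,\qquad
\limsup_{n\to\infty}\frac{L_n^0(\hat m)}{\min_mL_n^0(m)}\le1.\tag{1.4}
$$

Two questions arise. The first is whether FPE satisfies (1.4). Chan and Ing [7] proved that $L_n(p,q)\to p+q$ for a fixed, correct and identifiable model. This justifies the form of (1.2), and they posed the efficiency of FPE and its variants as an open problem. The closest other result is due to Hannan [10], who showed that AIC overestimates a finite true order when roots may approach the unit circle. Consistent order estimation is studied in [9], ARMA approximation is surveyed in [11], and selection from a fixed finite family of misspecified models is treated in [12].

We answer the first question in the negative and identify two causes of failure. If the moving average roots stay a fixed distance from the unit circle and the $a_j$ decay algebraically, the estimation error of an ARMA$(p,q)$ model corresponds to $p$ parameters rather than $p+q$. FPE then rejects useful moving average terms that cost nothing. If the distance shrinks with $q$, a model of order $k$ can fit noise as if it had a multiple of $k\log k$ parameters, and FPE overfits.

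The second question is whether any criterion satisfies (1.4). The sets $\Pi_m$ are nonconvex, their parameters need not be identifiable, and $\hat R_m$ can be a discontinuous function of the data. Expansions based on the inverse of Fisher's information matrix are therefore unavailable. We nevertheless construct an efficient criterion.

Section 2 develops expansions of the sum of squares that hold uniformly over all candidates, and shows that $L_n$ and $L_n^0$ are equivalent. Section 3 proves the negative results, Theorems 3.2 and 3.3. Section 4 introduces the new criterion and proves its oracle inequality and its efficiency, Theorems 4.1 and 4.2. Probabilistic details are collected in Appendix A and results on rational approximation in Appendix B.

## 2. Uniform expansions for ARMA least squares

A power series $f$ is identified with its coefficient sequence. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\ell^2$ pairing and norm, $\|f\|_\infty=\sup_{|z|\le1}|f(z)|$, and $\|f\|_*=\sum(1+j)|f_j|$. The last norm is submultiplicative.

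Call $R=\phi/\theta$ *admissible* for $m=(p,q)$ if $\phi$ and $\theta$ are real polynomials of degrees at most $p$ and $q$, $\phi(0)=\theta(0)=1$, and $\theta$ has no zero in $|z|<1/\rho_q$. For a fixed $M>1$, let

$$
\Pi_m=\{R\text{ admissible for }m:\ M^{-1}\le|R(z)|\le M\text{ for }|z|\le1\}.
$$

This is a compact set of stable and invertible filters, in which common zeros of $\phi$ and $\theta$ are allowed. All minimizers are chosen measurably. Two choices of the root margin are considered:

- **(F)** $\rho_q=\rho$ for a fixed $\rho\in(0,1)$;
- **(S)** $\rho_q=1-(q+2)^{-\omega}$ for a fixed $\omega>2$.

Throughout the paper, either (F) or (S) is in force, together with the following conditions:

- **(C1)** $\|A\|_*<\infty$, and $M^{-1}<|A(z)|<M$ for $|z|\le1$;
- **(C2)** $\varepsilon_1,\varepsilon_2,\ldots$ are i.i.d. with mean zero, variance $\sigma^2>0$ and finite moments of all orders;
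- **(C3)** $K_n\to\infty$ and $K_n/(1-\rho_{K_n})\le n^\gamma$, where $\gamma>0$ is a sufficiently small absolute constant.

Apart from the choice of $M$, (C1) is condition (K.1)(c) of [13]. By the Wiener–Gelfand lemma it implies that $1/A=\sum\psi_jz^j$ satisfies $\|1/A\|_*<\infty$. The moment requirement in (C2) is (K.3) of [13], but no smoothness of the distribution is needed here. Condition (C3) lets the maximal order grow as a small power of $n$.

We use the following conventions.

- In the analysis, $\sigma=1$ and $n$ is large. The positive constants $C,c$ do not depend on $n$ or $m$.
- An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-r})$ for every $r$.
- $D=\lceil n^{2\gamma}\rceil$, and $\eta_n$ denotes any quantity of the form $D^{a}n^{-a'}$ with absolute constants $a\ge0$ and $a'>0$. Thus $D\eta_n$ and $\eta_n^{1/3}$ are again written $\eta_n$.
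- The constant $\gamma<1/40$ is so small that each of the finitely many $\eta_n$ below is bounded by a negative power of $n$.

To each filter attach its normalized error $u=u(R)=\sqrt n(1-R/A)$, whose constant term is zero. Accents carry over, so that $\hat u_m=u(\hat R_m)$. The normalized squared bias of model $m$ is $b_m=\min_{\Pi_m}\|u\|^2$. With $x=(\varepsilon_n,\ldots,\varepsilon_1,0,\ldots)$ we have $e_{n+1}(R)=\varepsilon_{n+1}-n^{-1/2}\langle x,u\rangle$, and hence

$$
L_n(\hat m)=\mathrm E\langle x,\hat u_{\hat m}\rangle^2,\qquad L_n^0(\hat m)=\mathrm E\|\hat u_{\hat m}\|^2.\tag{2.1}
$$

Since $\|u\|^2\le Cn$ on every $\Pi_m$, the complement of an event of overwhelming probability contributes negligibly to these expectations. Finally, put $\lambda_m=\log(3+p+q)$. For a standard Gaussian sequence $h$, that is, a sequence of i.i.d. $N(0,1)$ variables, let

$$
W_m(h)=\sup_{R\in\Pi_m}|\langle h,u\rangle|/(1+\|u\|).
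$$

**Lemma 2.1.**

(i) *If $f$ is a ratio of polynomials of degree at most $K_n$ whose denominator has no zero in $|z|<1/\rho_{K_n}$, then $\|f\|_*\le D^2\|f\|$ and $\sum_{j>D}j|f_j|=O(n^{-r})\|f\|$ for every $r$.*

(ii) *If $R$ is admissible for $m$ and $\|u\|\le D^2$, then $\|R-A\|_*=o(1)$ uniformly, and so $R\in\Pi_m$.*

(iii) *Under* (F), *for $0<\epsilon\le1$, the logarithms of the admissible denominators of a model have an $\epsilon$-net for $\|\cdot\|_*$ with at most $\exp\{C\log^2(n/\epsilon)\}$ points.*

(iv) *$(\mathrm EW_m)^2\le C(1+p+q\lambda_m)$. Under* (F), *also $(\mathrm EW_m)^2\le C(p+\log^2n)$.*

The proof is in Appendix A. By (i) and the Cauchy–Schwarz inequality, any two candidate filters and any sequence $h$ with $|h_l|\le nl$ satisfy

$$
|\langle h,u-u'\rangle|\le C\sqrt D\,\|u-u'\|\max_{1\le j\le D}\Big|\sum_{l\ge j}h_l\psi_{l-j}\Big|+n^{-1}.\tag{2.2}
$$

Since $W_m$ is 1-Lipschitz, Gaussian concentration and a union bound give

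$$
P\{\Xi(h)>t\}\le Ce^{-t^2/2},\qquad \Xi(h):=\max_m\{W_m(h)-\mathrm EW_m-3\lambda_m^{1/2}\}_+.\tag{2.3}
$$

In particular, $\max_mW_m(h)\le\sqrt D$ w.o.p. For Gaussian concentration and the inequalities of Dudley and Sudakov, see [5].

Section 4 uses a division of the sample, which we introduce now. Let $N=2\lfloor(n-n^{1/4})/2\rfloor$, let $I_1,I_2$ be the two halves of $\{1,\ldots,N\}$, and put $S^{(i)}(R)=\sum_{t\in I_i}e_t^2(R)$. Let $\tilde R_m$ minimize $S_N$ over $\Pi_m$. Let $\bar\sigma^2$ be the minimum of $2S^{(1)}(\phi)/N$ over polynomials $\phi$ of degree at most $n^{1/10}$ with $\phi(0)=1$. Let $\zeta_t$ be i.i.d. $N(0,1)$ variables independent of the series. Denote by $\Phi(R)$ the sequence of Fourier coefficients of $\sqrt n\,|R/A|^2$ at lags $1,2,\ldots$.

**Theorem 2.1.** *On an enlarged probability space there are standard Gaussian sequences $g_1,g_2,g_3$ and a random variable $\tau$ such that:*

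- *$g_2$ is independent of $\mathcal G=\sigma(g_1;\varepsilon_t,t\in I_1)$, and $\tau$ is independent of $(g_1,g_2)$;*
- *$g_3$ is independent of $(g_1,g_2,\varepsilon_1,\varepsilon_2,\ldots)$;*
- *$(\varepsilon_t)_{t>N}$ is independent of $(g_1,g_2,\tau,\zeta,\varepsilon_1,\ldots,\varepsilon_N)$.*

*Put $g=(g_1+g_2)/\sqrt2$ and $\Delta=1+\|u\|^2+\|u'\|^2$, and let $S$ be $S_n$ or $S_N$. Then w.o.p., uniformly over $R,R'\in\bigcup_m\Pi_m$,*

$$
S^{(i)}(R)-S^{(i)}(R')=\tfrac12(\|u\|^2-\|u'\|^2)-\sqrt2\langle g_i,u-u'\rangle+O(\eta_n\Delta),\tag{2.4}
$$

$$
S(R)-S(R')=\|u\|^2-\|u'\|^2-2\langle g,u-u'\rangle+O(\eta_n\Delta),\tag{2.5}
$$

$$
S(R)-S(R')=(1+\tau)(\|u\|^2-\|u'\|^2)+2\langle g,\Phi(R)-\Phi(R')\rangle+O(\eta_n)(1+\|u-u'\|),\tag{2.6}
$$

$$
S(R)=n+\|u\|^2+O(\eta_nn),\qquad\bar\sigma=1+O(\eta_n),\tag{2.7}
$$

$$
\sum_{t\in I_2}\{e_t(R)-e_t(R')\}^2=\tfrac12\|u-u'\|^2+O(\eta_n\Delta),\tag{2.8}
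$$

$$
\bar\sigma\sum_{t\in I_2}\zeta_t\{e_t(R)-e_t(R')\}=-2^{-1/2}\langle g_3,u-u'\rangle+O(\eta_n\Delta).\tag{2.9}
$$

**Proof.** By Lemma 2.1(i), truncating the filters after lag $D$ changes all terms by $O(n^{-1})$ w.o.p. We may thus identify $R$ with $\mathbf r=(r_0,\ldots,r_D)^{\mathrm T}$, where $\|\mathbf r\|\le M$ and $\|\mathbf r-\mathbf r'\|\le Mn^{-1/2}\|u-u'\|$. Put $\Gamma^{(i)}_{jk}=\sum_{t\in I_i}y_{t-j}y_{t-k}$ and $\Sigma_{jk}=\langle z^j/A,z^k/A\rangle$.

In Appendix A we construct $g_i=(g_{i,l})_{l\ge1}$ and an independent centered normal variable $g_{i,0}$ from $(\varepsilon_t)_{t\in I_i}$ and independent randomization. They satisfy, w.o.p. for $0\le j,k\le D$,

$$
\Gamma^{(i)}_{jk}=\frac n2\Sigma_{jk}+\sqrt{\frac n2}\sum_{l,l'\ge0}\psi_l\psi_{l'}\,g_{i,|j+l-k-l'|}+\mathcal E_{jk},\qquad|\mathcal E_{jk}|\le n^{0.46}.\tag{2.10}
$$

The same formula holds when $g_{i,l}$ is replaced by zero for $l>J=\lfloor n^{1/20}\rfloor$. We also show there that w.o.p.

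$$
\max_{j,k\le n^{1/10}}|\Gamma^{(i)}_{jk}-n\Sigma_{jk}/2|\le n^{0.51}.\tag{2.11}
$$

Since $\mathbf r^{\mathrm T}\Sigma\mathbf r=1+\|u\|^2/n$, (2.10) gives

$$
S^{(i)}(R)=\Big(\frac12+\frac{g_{i,0}}{\sqrt{2n}}\Big)(n+\|u\|^2)+\sqrt2\langle g_i,\Phi(R)\rangle+\mathbf r^{\mathrm T}\mathcal E\mathbf r.
$$

The last term changes by $O(\eta_n)\|u-u'\|$ when $R$ is replaced by $R'$. The sums $\sum_{N<t\le n}y_{t-j}y_{t-k}$ are $O(n^{1/3})$ w.o.p. and can be absorbed in $\mathcal E$. This proves (2.6) with $\tau=(g_{1,0}+g_{2,0})/\sqrt{2n}$.

Now use the version of (2.10) truncated at lag $J$. It gives the first part of (2.7) at once. Moreover, $\Phi_l=-u_l+n^{-1/2}\sum_ju_ju_{j+l}$, and the quadratic part contributes $O(Jn^{-1/2}\log n)\|u\|^2$. By (2.2) and $\sum_{l>J/2}|\psi_l|\le C/J$, restoring the lags $l>J$ in $\langle g_i,u-u'\rangle$ costs $O(\eta_n\Delta)$. This proves (2.4) and (2.5).

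The eigenvalues of $\Sigma$ lie in $[M^{-2},M^2]$, so (2.11) implies (2.8). It also implies $\bar\sigma^2=1+O(n^{-1/5})$, because the minimum of $\|\phi/A\|^2$ over the polynomials defining $\bar\sigma$ lies in $[1,1+Cn^{-1/5}]$.

For (2.9), restrict the matrices to the indices $1,\ldots,D$. By polar decomposition, $(\sum_{t\in I_2}\zeta_ty_{t-j})_{j}=(\Gamma^{(2)})^{1/2}\xi$, where $\xi$ is standard normal and independent of $(g_1,g_2,\varepsilon)$. For positive semidefinite matrices, $\|X^{1/2}-Y^{1/2}\|\le\|X-Y\|^{1/2}$ in operator norm. Hence (2.11) allows us to replace $\Gamma^{(2)}$ by $n\Sigma/2$ at a cost $O(\eta_n\Delta)$. The map $\Sigma^{1/2}\mathbf v\mapsto\sum v_jz^j/A$ is an isometry into $\ell^2$. So $\xi$ extends to a standard Gaussian sequence $g_3$ with $\langle\xi,\Sigma^{1/2}\mathbf v\rangle=\langle g_3,\sum v_jz^j/A\rangle$, and (2.9) follows. $\square$

Two consequences of (2.5), both valid w.o.p., will be used repeatedly. Comparing an estimate with a filter attaining $b_m$ gives

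$$
b_m\le\|\hat u_m\|^2,\ \|\tilde u_m\|^2\le C\{1+b_m+W_m^2(g)\}.\tag{2.12}
$$

Also, for any two candidate filters and $t\ge0$,

$$
S_n(R)\le S_n(R')+t\quad\Longrightarrow\quad2\langle g,u\rangle\ge2\langle g,u'\rangle-2\|u'\|^2-t-1.\tag{2.13}
$$

The next theorem reduces same-realization prediction to independent-realization prediction. It covers all criteria of the form

$$
n\log S_n(\hat R_m)+P_n(m),\qquad P_n\text{ nonrandom},\quad0\le P_n(m)\le D,\tag{2.14}
$$

and hence FPE, AIC, corrected AIC, BIC and the Hannan–Quinn criterion.

**Theorem 2.2.** *Let $\hat m$ take values in a nonrandom set $\mathcal M$ of candidate orders, and put $b=\min_{\mathcal M}b_m$. Suppose that either*

(a) *$\hat m$ is a function of $(y_1,\ldots,y_N,\zeta)$ and $b_{\hat m}\le C(b+D^2)$ w.o.p., or*

(b) *$\hat m$ minimizes* (2.14) *over $\mathcal M$.*

*Then*

$$
L_n(\hat m)=L_n^0(\hat m)+O(\eta_n)\{1+L_n^0(\hat m)\}.\tag{2.15}
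$$

*In case* (a), *$L_n(\hat m)$ may be replaced in* (2.15) *by $\mathrm E\|\tilde u_{\hat m}\|^2$. In particular, both conclusions hold uniformly over nonrandom orders.*

**Proof.** Let $R_0$ attain $b$, with error $u_0$. Write $\hat u=\hat u_{\hat m}$ and $\varrho^2=D^3(1+b)$. In case (a), (2.12) shows that $\|\hat u\|,\|\tilde u_{\hat m}\|\le\varrho$ w.o.p. In case (b), (2.7) gives $S_n(\hat R_{\hat m})\le S_n(R_0)+CD$, so $\|\hat u\|\le\varrho$ w.o.p. by (2.5).

We first find the error $u^\circ$ of a candidate filter, independent of $(\varepsilon_t)_{t>N}$, such that

$$
\mathrm E\|\hat u-u^\circ\|^2=O(\eta_n)\varrho^2.\tag{2.16}
$$

Restrict attention to filters with $\|u\|\le\varrho$. Up to a negligible truncation error, the vectors $\Phi(R)-\Phi(R_0)$ lie in a fixed space of dimension $D+1$ and have norm at most $C\varrho$. Therefore $\mathrm E\sup|\langle g,\Phi(R)-\Phi(R_0)\rangle|\le C\sqrt D\varrho$. It is also shown in Appendix A that

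$$
\|u-u'\|\le C\|\Phi(R)-\Phi(R')\|.\tag{2.17}
$$

Put $Q(R)=(1+\tau)\|u\|^2+2\langle g,\Phi(R)\rangle$. In case (a), take $u^\circ=\tilde u_{\hat m}$. By (2.6), both $\hat R_{\hat m}$ and $\tilde R_{\hat m}$ minimize $Q$ on the restricted part of $\Pi_{\hat m}$ to within $C\eta_n\varrho$. Apply Lemma A.2 to each model, conditionally on $\tau$, and take a union bound. With (2.17), this gives $\|\hat u-u^\circ\|\le C\eta_n^{1/3}\varrho$ except with probability $CD^3\eta_n^{1/3}$, and (2.16) follows.

In case (b), (2.7) gives

$$
e^{P_n(m)/n}S_n(R)=S_n(R)+(e^{P_n(m)/n}-1)(n+\|u\|^2)+O(\eta_n).
$$

Add the nonrandom middle term to $Q$, and let $u^\circ$ come from a minimizer of the sum over all restricted pairs $(m,R)$. This is a function of $(g,\tau)$, and Lemma A.2 again gives (2.16).

Let $u^\dagger$ agree with $u^\circ$ at lags up to $n-N$, and with $u_0$ at later lags. By (2.2), w.o.p.,

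$$
|\langle x,\hat u-u^\circ\rangle|\le D\|\hat u-u^\circ\|+n^{-1}.
$$

Since $n-N\ge n^{1/4}$, applying (2.2) to the lags beyond $n-N$ shows that $\|u^\dagger-u^\circ\|$ and $|\langle x,u^\dagger-u^\circ\rangle|$ are $O(\eta_n)\varrho$ w.o.p. Finally, independence gives

$$
\mathrm E\langle x,u^\dagger\rangle^2=\mathrm E\|u^\dagger\|^2-\sum_{l>n}u_{0,l}^2,
$$

and the last sum is at most $\|u_0\|_*^2/n^2=O(\eta_n)$. By Minkowski's inequality, the square roots of $L_n(\hat m)$, $L_n^0(\hat m)$ and $\mathrm E\|u^\circ\|^2$ therefore differ by $O(\eta_n)(1+b)^{1/2}$. As $b\le L_n^0(\hat m)$, the theorem follows. $\square$

## 3. Inefficiency of FPE and its variants

We begin with a fixed root margin and coefficients that decay no faster than algebraically:

- **(C4)** $\sum_{j>k}a_j^2\ge ck^{-s_0}$ for some $s_0\ge1$ and all $k\ge1$.

In this setting the risk of every candidate can be determined. The moving average order affects it only through the bias.

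**Theorem 3.1.** *Assume* (F) *and* (C4). *Then $\min_m(b_m+p)\ge n^c$. There is a random variable $S_0$, not depending on $m$, such that w.o.p., uniformly in $m$,*

$$
\|\hat u_m\|^2=\{1+o(1)\}(b_m+p),\qquad S_n(\hat R_m)=S_0+b_m-p+o(b_m+p).\tag{3.1}
$$

*Consequently, $L_n(m)$ and $L_n^0(m)$ are uniformly equivalent to $b_m+p$. The minimizer of $(n+p)(n-p)^{-1}S_n(\hat R_m)$, which ignores $q$, satisfies both parts of* (1.4).

**Proof.** It is shown in Appendix B that, under (F),

$$
b_m\ge cn\sum_{j>(1+p)\log^4n}a_j^2-1.\tag{3.2}
$$

Thus either $p>n^{1/(3s_0)}$ or $b_m\ge n^{1/2}$, which is the first assertion.

Put $G(u)=\|u\|^2-2\langle g,u\rangle$. Taking for $R'$ in (2.5) a filter attaining $\min_mb_m$, we obtain $S_n(R)=S_0+G(u)+O(\eta_n)(1+\|u\|^2)$. If $b_m>D^2$, then $p=o(b_m)$ and $|\langle g,u\rangle|\le\sqrt D(1+\|u\|)=o(\|u\|^2)$ on $\Pi_m$. So (3.1) holds for such models.

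Suppose that $b_m\le D^2$, so that $\|\hat u_m\|\le CD$. For a fixed denominator $\theta$, the errors $u(\phi/\theta)$ form an affine space $v_\theta+V_\theta$, with $\dim V_\theta=p$ and $v_\theta\perp V_\theta$. Let $g_\theta$ be the projection of $g$ on $V_\theta$. On this affine space,

$$
G(u)=\|v_\theta\|^2-2\langle g,v_\theta\rangle-\|g_\theta\|^2+\|u-v_\theta-g_\theta\|^2.\tag{3.3}
$$

Take an $n^{-3}$-net as in Lemma 2.1(iii), and add to it the denominator $\theta_0$ of a filter attaining $b_m$. By a union bound, w.o.p., for all models and all net points,

$$
\big|\|g_\theta\|-\sqrt p\,\big|\le\log^2n,\qquad|\langle g,v_\theta\rangle|\le\|v_\theta\|\log^2n.\tag{3.4}
$$

Replace the denominator of $\hat R_m$ by a nearest net point $\theta$, and call the resulting error $u'$. Then $\|u'-\hat u_m\|_*\le CD^2n^{-5/2}$, and so $\|v_\theta\|\le\|u'\|\le CD$. By Lemma 2.1(ii), the points $v_\theta$ and $v_\theta+g_\theta$ are errors of filters in $\Pi_m$, and the same holds for $\theta_0$. In particular, $\|v_\theta\|^2\ge b_m=\|v_{\theta_0}\|^2$.

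The minimizing property of $\hat R_m$ now gives

$$
G(u')\le\min\{G(v_\theta+g_\theta),\,G(v_{\theta_0}+g_{\theta_0})\}+O(\eta_n).
$$

By (3.3), the first comparison yields $\|u'-v_\theta-g_\theta\|^2=O(\eta_n)$. By (3.3), (3.4) and $b_m+p\ge n^c$, the second yields $\|v_\theta\|^2=b_m+o(b_m+p)$. Both parts of (3.1) follow.

By (2.7) and (3.1), the criterion in the theorem equals $S_0+\{1+o(1)\}(b_m+p)$ w.o.p. The remaining assertions follow from (2.1) and Theorem 2.2. $\square$

A criterion that depends on the model only through $p+q$ and $S_n(\hat R_m)$, and is strictly increasing in the latter, selects an order $\hat m=(\hat p,\hat q)$ satisfying

$$
S_n(\hat R_{\hat m})\le S_n(\hat R_{(\hat p+\hat q,\,0)}).\tag{3.5}
$$

This is so even when the penalty is chosen from the data. The next theorem shows that (3.5) alone rules out efficiency.

**Theorem 3.2.** *Assume* (F). *Let $a_j=c_0j^{-s}$, where $s>1/\gamma$ and $c_0>0$ is small enough for* (C1), *and let $K_n\ge n^{1/s}$. Every rule satisfying* (3.5) *has*

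$$
\frac{L_n^0(\hat m)}{\min_mL_n^0(m)}\ge c(\log n)^{1-1/(2s)}.\tag{3.6}
$$

*The same bound holds for $L_n$ whenever $\hat m$ minimizes* (2.14) *with a penalty depending on $m$ only through $p+q$. In particular, FPE, AIC, corrected AIC, BIC and the Hannan–Quinn criterion violate both parts of* (1.4).

**Proof.** Condition (C4) holds. Put $k_n=n^{1/(2s)}$ and $k=\hat p+\hat q$. Truncating $A$ gives $b_{(k,0)}\le Cnk^{1-2s}$ for large $k$. So there is a constant $C_1$ such that $b_{(k,0)}\le k/2$ when $k>C_1k_n$. In that case (3.1) and (3.5) force $\hat p\ge k/3$.

If $k\le C_1k_n$, inequality (A.1) shows that the coefficients of every filter in $\Pi_{\hat m}$ are negligible beyond lag $C_2k_n$, for a constant $C_2$. Hence $b_{\hat m}\ge cn(C_2k_n)^{1-2s}-1\ge ck_n$. In both cases (3.1) gives $\|\hat u_{\hat m}\|^2\ge ck_n$ w.o.p.

On the other hand, Appendix B constructs a candidate, with $q$ much larger than $p$, for which

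$$
b_m+p\le Ck_n(\log n)^{-1+1/(2s)}.\tag{3.7}
$$

Theorem 3.1 now gives (3.6), and Theorem 2.2 gives the statement for $L_n$. $\square$

Relaxing the root margin does not rescue FPE. It then fails for every process, provided that $K_n$ is large enough for the bias of long autoregressions to be small.

**Theorem 3.3.** *Assume* (S) *and $n\sum_{j>K_n/4}a_j^2=O(K_n)$. Let $\hat m$ minimize* (2.14) *with $\max_mP_n(m)=o(K_n\log K_n)$, as is the case for FPE and AIC. Then*

$$
L_n(\hat m),\ L_n^0(\hat m)\ge cK_n\log K_n,
$$

*whereas $\min_mL_n(m)$ and $\min_mL_n^0(m)$ are $O(K_n)$.*

**Proof.** Write $K=K_n$, and let $A_k$ be the truncation of $A$ after lag $k$. It belongs to $\Pi_{(k,0)}$ for large $k$. By (2.12) and Lemma 2.1(iv),

$$
L_n^0(k,0)\le C\Big(k+n\sum_{j>k}a_j^2\Big),\tag{3.8}
$$

which is $O(K)$ for $k=K$.

Let $l=\lfloor K/6\rfloor$, $\varrho=\rho_{2l}$ and

$$
f_t(z)=(1-\varrho^2)^{1/2}\sum_{j\ge1}\varrho^{j-1}\cos(jt)z^j.
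$$

This is a ratio of quadratics with poles of modulus $1/\varrho$. Let $t$ run through $l^2$ equally spaced points of $[\pi/4,3\pi/4]$. Summing geometric series gives $\|f_t\|^2=1/2+O(1-\varrho)$ and $|\langle f_t,f_{t'}\rangle|\le C(1-\varrho)/|t-t'|$. The Gram matrix of the $f_t$ therefore differs from half the identity by $O(l^{2-\omega}\log l)=o(1)$ in operator norm.

Divide the points into $l$ groups of size $l$, and let $t_i$ maximize $\langle g,f_t/A\rangle$ in the $i$th group. By Sudakov's inequality, the sum of the $l$ maxima has mean at least $2c_1l\sqrt{\log l}$ for some $c_1>0$. This sum is $C\sqrt l$-Lipschitz in $g$, so it exceeds $c_1l\sqrt{\log l}$ with probability tending to one.

For a small constant $c_2>0$, put $f=c_2\sqrt{\log l}\sum_if_{t_i}$ and $R'=A_{2l}-n^{-1/2}f$. Then $u'=u(A_{2l})+f/A$, where $\|u(A_{2l})\|^2=O(K)$. Lemma 2.1(ii) shows that $R'\in\Pi_{(4l,2l)}$. With probability tending to one,

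$$
2\langle g,u'\rangle-2\|u'\|^2\ge(2c_1c_2-Cc_2^2)\,l\log l-O_P(K)\ge cK\log K.
$$

By (2.7), the selected model satisfies $S_n(\hat R_{\hat m})\le S_n(R')+o(K\log K)$. Hence $\langle g,\hat u_{\hat m}\rangle\ge cK\log K$ by (2.13). But Lemma 2.1(iv) and (2.3) give $\max_mW_m(g)\le C(K\log K)^{1/2}$ with probability tending to one. Therefore $\|\hat u_{\hat m}\|^2\ge cK\log K$ with probability tending to one. Now apply (2.1) and Theorem 2.2. $\square$

**Remark 1.** If the $a_j$ decay geometrically, (3.8) shows that the best risk is $O(\log n)$. When $K_n$ is a power of $n$, FPE then loses a power of $n$. The cause is the search over nearly cancelling poles and zeros, which also drives Hannan's result [10]. Its effect resembles that of a penalty below the minimal penalty of Birgé and Massart [4]. The lower bounds in Theorems 3.2 and 3.3 were proved for the conditional loss $\|\hat u_{\hat m}\|^2$, so they also exclude efficiency in Shibata's original conditional sense.

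## 4. An asymptotically efficient criterion

Section 3 shows that $p+q$ can either overstate or understate the cost of fitting a model. The following criterion measures this cost from the data. Put

$$
\kappa_m=(1+p+\bar q)\lambda_m^2,\qquad\delta_m=\kappa_m^{-2/3},\qquad\alpha_m=\arccos(1-\delta_m),
$$

where $\bar q=q$ under (S) and $\bar q=\min\{q,(\log n)^{13}\}$ under (F).

First compute a conservative pilot fit $\bar R$ by minimizing $S^{(1)}(R)+\bar\sigma^2\kappa_m$ over $m$ and $R\in\Pi_m$. Next, for each $m$, define

$$
S_m^*(R)=S^{(1)}(R)+\sum_{t\in I_2}\{e_t(R)-\delta_me_t(\bar R)+\bar\sigma\zeta_t\sin\alpha_m\}^2.
$$

This is the sum of squares obtained when the pilot residuals in the second-half responses are rotated through the angle $\alpha_m$ toward fresh noise, the regressors being unchanged. The gain from refitting is measured by

$$
\hat d_m=\min\Big[\delta_m^{-1}\Big\{S_m^*(\tilde R_m)-\min_{\Pi_m}S_m^*\Big\},\ \bar\sigma^2\kappa_m^{8/7}\Big].
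$$

The *rotated FPE* criterion chooses $\hat m$ to minimize

$$
\mathrm{RFPE}(m)=S^{(2)}(\tilde R_m)+\hat d_m+\bar\sigma^2\kappa_m^{24/25}.\tag{4.1}
$$

The prediction is then made with the ordinary full-sample estimate $\hat R_{\hat m}$.

Estimating model complexity by perturbing the responses goes back to Breiman [6] and Ye [20]. Adding noise, however, measures the fit at a higher noise level, and on a nonconvex set the loss can change abruptly with that level. A rotation preserves the noise level. It only shifts the mean along the error of the pilot, and this single direction can be controlled by convexity.

**Theorem 4.1.** *There is an absolute constant $\mu<1$ such that, under either* (F) *or* (S) *and for all large $n$, the minimizer of* (4.1) *satisfies*

$$
L_n(\hat m)\le\min_m\big[L_n(m)+C\{L_n(m)+\kappa_m\}^\mu\big].\tag{4.2}
$$

*The same inequality holds for $L_n^0$.*

**Proof.** Put $B_m=b_m+\kappa_m$. The definition of $\kappa_m$ and Lemma 2.1(iv) give

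$$
1\le\kappa_m\le D,\qquad(\mathrm EW_m)^2\le C\kappa_m/\lambda_m,\qquad\lambda_m^{15}\le C\kappa_m.\tag{4.3}
$$

We work on an event $\Omega_n$ of overwhelming probability on which Theorem 2.1 and (2.12) hold, and on which $\Xi(h)$ and all $W_m(h)$ are at most $\sqrt D$ for $h=g,g_1,g_2,g_3$. The letter $Z$ denotes a random variable, at least one and not depending on $m$, each of whose moments is bounded in $n$. It may change from line to line.

*Step 1: the pilot.* Let $\bar m$ be the order of the pilot. By (2.3), (2.4) and (4.3), for every $m$,

$$
\|\bar u\|^2+\kappa_{\bar m}\le C\{B_m+\kappa_{\bar m}/\lambda_{\bar m}+\Xi^2(g_1)\}.
$$

The difference $C\kappa_m/\lambda_m-\kappa_m$ is bounded above uniformly in $m$. Hence

$$
\|\bar u\|^2\le C\{1+\Xi^2(g_1)\}\min_mB_m.\tag{4.4}
$$

Redefine $\bar u$ as zero where (4.4) fails. It is then unchanged on $\Omega_n$, it is $\mathcal G$-measurable, and (4.4) holds everywhere.

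*Step 2: the key estimate.* Write $\ell_m=\|\tilde u_m\|^2$ and $T_m=\sqrt2\langle g_2,\tilde u_m\rangle$. By (2.4), up to a term not depending on $m$,

$$
\mathrm{RFPE}(m)=\tfrac12\ell_m+(\hat d_m-T_m)+\bar\sigma^2\kappa_m^{24/25}+O(\eta_n)(1+\ell_m).\tag{4.5}
$$

We shall prove that, on $\Omega_n$ and for all $m$,

$$
-ZB_m^{20/21}\le\hat d_m-T_m\le ZB_m^{20/21}+U_m,\qquad U_m\ge0,\quad\mathrm EU_m\le CB_m^{20/21}.\tag{4.6}
$$

The lower bound is needed for all models simultaneously. The upper bound is needed only for one nonrandom model, so a bound on the mean of $U_m$ suffices.

By (2.3) and (2.12), $|T_m|\le Z(\kappa_mB_m)^{1/2}$. If $b_m>\kappa_m^{6/5}$, then $|T_m|\le ZB_m^{11/12}$ and $0\le\hat d_m\le CB_m^{20/21}$, so (4.6) holds with $U_m=0$. In Steps 3 and 4 we may thus assume $b_m\le\kappa_m^{6/5}$, and we drop the subscript of $\delta_m$ and $\alpha_m$.

*Step 3: the perturbed fit.* Put $h_t=g_2\cos t+g_3\sin t$ and

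$$
F(h,s)=\max_{R\in\Pi_m}\{\sqrt2\langle g_1+h,u\rangle+s\langle\bar u,u\rangle-\|u\|^2\},\qquad|s|\le1.
$$

Comparison with a filter attaining $b_m$ shows that every maximizer $u(h,s)$ satisfies

$$
\|u(h,s)\|\le C\{1+b_m^{1/2}+\|\bar u\|+W_m(g_1)+W_m(h)\}.\tag{4.7}
$$

Subtracting (2.8) from (2.4) gives

$$
2\sum_{t\in I_2}e_t(\bar R)\{e_t(R)-e_t(\bar R)\}=\langle\bar u-\sqrt2g_2,u-\bar u\rangle+O(\eta_n)(1+\|u\|^2+\|\bar u\|^2).
$$

Combine this with (2.5) and (2.9). Up to a term free of $R$ and an error of the same form, $-S_m^*(R)$ is the function maximized in $F(h_\alpha,\delta)$. Likewise, $-S_N(R)$ is the function maximized in $F(g_2,0)$.

On $\Omega_n$, the pilot error and the optimizers of all four functions have norms at most $CD^2$. All the errors are therefore $O(\eta_n)$, even after division by $\delta$. Using $h_\alpha=(1-\delta)g_2+g_3\sin\alpha$, we obtain

$$
\delta^{-1}\{S_m^*(\tilde R_m)-\min S_m^*\}=T_m+X_m+Y_m+O(\eta_n),\tag{4.8}
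$$

where

$$
X_m=\delta^{-1}\{F(h_\alpha,\delta)-F(g_2,\delta)-\sqrt2\langle g_3,\tilde u_m\rangle\sin\alpha\},
$$

$$
Y_m=\delta^{-1}\{F(g_2,\delta)-F(g_2,0)\}-\langle\bar u,\tilde u_m\rangle.
$$

*Step 4: bounds for $X_m$ and $Y_m$.* For $X_m$ we use the rotation argument of Maurey and Pisier [16]. The function $t\mapsto F(h_t,\delta)$ is Lipschitz, with derivative $\sqrt2\langle\dot h_t,u(h_t,\delta)\rangle$ almost everywhere. Here $\dot h_t$ is a standard Gaussian sequence independent of $(h_t,\mathcal G)$. By (4.4) and (4.7), the $L^r$ norm of $\|u(h_t,\delta)\|$ is at most $C(rB_m)^{1/2}$ for $r\ge2$. Hence $F(h_\alpha,\delta)-F(g_2,\delta)$ has $L^r$ norm at most $Cr\alpha B_m^{1/2}$.

The same bound holds for $\langle g_3,\tilde u_m\rangle\sin\alpha$ on the event (2.12), because $g_3$ is independent of $(\tilde u_m,g)$. Since $\alpha/\delta\le C\kappa_m^{1/3}$, it follows that

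$$
P\{|X_m|>t\lambda_m\kappa_m^{1/3}B_m^{1/2},\ \Omega_n\}\le Ce^{-ct\lambda_m}.
$$

Summing over $m$ and using the last part of (4.3) gives $|X_m|\le ZB_m^{9/10}$ for all $m$.

For $Y_m$, evaluation at $\tilde u_m$ gives $F(g_2,\pm\delta)\ge F(g_2,0)\pm\delta\langle\bar u,\tilde u_m\rangle-O(\eta_n)$. Therefore

$$
-O(\eta_n)\le Y_m\le U_m+O(\eta_n),\qquad U_m:=\delta^{-1}\{F(g_2,\delta)+F(g_2,-\delta)-2F(g_2,0)\},
$$

and $U_m\ge0$ by convexity. Let $\bar F(s)=\mathrm E\{F(g_2,s)\mid\mathcal G\}$. Since $F(h,s)=F(h+s\bar u/\sqrt2,0)$, changing $s$ amounts to shifting the Gaussian law. Thus $\bar F$ is smooth and $\bar F'(s)=\mathrm E\{\langle\bar u,u(g_2,s)\rangle\mid\mathcal G\}$. Differentiating the density of the shifted law gives

$$
\bar F''(s)=2^{-1/2}\mathrm E\{\langle\bar u,u(g_2,s)\rangle\langle g_2,\bar u\rangle\mid\mathcal G\}\le\|\bar u\|^2\,\mathrm E\{\|u(g_2,s)\|^2\mid\mathcal G\}^{1/2}.
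$$

By (4.4) and (4.7), $\mathrm EU_m\le C\delta B_m^{3/2}$. As $B_m\le2\kappa_m^{6/5}$, this is at most $CB_m^{17/18}$.

It remains to account for the cap in $\hat d_m$. We have $T_m\le Z\kappa_m^{11/10}$ and $11/10<8/7$, so Young's inequality gives $\bar\sigma^2\kappa_m^{8/7}-T_m\ge-Z$. Together with (4.8), this proves (4.6).

*Step 5: conclusion.* Since $b_m\le\ell_m$, Young's inequality gives

$$
ZB_m^{20/21}\le\tfrac12(\ell_m^{24/25}+\kappa_m^{24/25})+Z.
$$

Since $\ell_m\le Cn$, we have $\eta_n(1+\ell_m)\le C(1+\ell_m)^\mu$ for an absolute $\mu\in[24/25,1)$. Insert (4.6) in (4.5) and compare $\hat m$ with a fixed $m$. The last term of (4.1) absorbs $\kappa_{\hat m}^{24/25}/2$, which leaves

$$
\ell_{\hat m}\le\ell_m+C\{\ell_{\hat m}^\mu+(\ell_m+\kappa_m)^\mu+U_m+Z\}\qquad\text{on }\Omega_n.
$$

Take expectations and use Jensen's inequality. This gives first $\mathrm E\ell_{\hat m}\le C(\mathrm E\ell_m+\kappa_m)$, and then

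$$
\mathrm E\ell_{\hat m}\le\mathrm E\ell_m+C(\mathrm E\ell_m+\kappa_m)^\mu.\tag{4.9}
$$

Finally, $\hat m$ depends only on $(y_1,\ldots,y_N,\zeta)$. Inserting $0\le\hat d_m\le CD^{8/7}$ and $|T_m|\le C\sqrt D(1+\ell_m^{1/2})$ in (4.5), and using (2.12), shows that $b_{\hat m}\le\ell_{\hat m}\le C(\min_mb_m+D^2)$ on $\Omega_n$. Theorem 2.2(a) therefore applies to both sides of (4.9). After increasing $\mu$ if necessary, it yields both assertions. $\square$

**Theorem 4.2.** *The minimizer of* (4.1) *is asymptotically efficient, for both same-realization and independent-realization prediction, in each of the following cases:*

(a) (S) *holds and $A$ is not a rational function;*

(b) (F) *and* (C4) *hold.*

**Proof.** By Theorems 2.2 and 4.1, it suffices to show that $\min_mL_n^0(m)\to\infty$ and that $\kappa_m^\mu=o\{L_n^0(m)\}$ uniformly in $m$. In case (b) this follows from Theorem 3.1, because $\kappa_m\le C(p+\log^{13}n)\log^2n$.

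In case (a), put $k=p+q$, so that $\kappa_m\le Ck\log^2k$ for $k\ge2$. It is shown in Appendix B that there is a constant $k_0$ such that, for all large $n$,

$$
L_n^0(m)\ge ck/\log k\qquad\text{whenever }k_0\le k\le K_n.\tag{4.10}
$$

This handles large $k$. For each fixed $m$, the compact set $\Pi_m$ does not contain $A$, so $L_n^0(m)\ge b_m$ grows linearly in $n$. The two bounds together give the required uniformity. $\square$

**Remark 2.** The proofs of Theorems 2.2 and 4.1 use only upper bounds on the size of the models. Inequality (4.2) therefore remains valid if some orders are omitted, or if each $\Pi_m$ is replaced by a nonempty compact subset, such as a set of identifiable parameters as in [7].

Case (a) of Theorem 4.2 is an ARMA counterpart of the theorems in [13, 17]. Their assumption that the process is not a finite autoregression becomes the assumption that it is not ARMA. No condition is placed on the shape of the risk as a function of the order, or on the uniqueness of best approximations.

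The results have limitations. Condition (C3) permits only a small power of $n$ for the maximal order, whereas the AR theory permits nearly $n^{1/2}$. Under (F), when (C4) fails, we have proved (4.2) but not efficiency. The estimates are global minimizers, and their computation has not been addressed. Finally, the exponents in (4.1) were chosen to shorten the proof and are not tuned for samples of moderate size.

## Appendix A: Proofs of Lemma 2.1, (2.10), (2.11) and (2.17)

We first record a form of a classical inequality of Walsh [19].

**Lemma A.1.** *Let $f$ be a ratio of polynomials of degree at most $k$ whose denominator has no zero in $|z|<1/\varrho$, where $0<\varrho<1$. For $0\le s\le(1-\varrho)/2$,*

$$
\sup_{|z|\le1+s}|f(z)|\le\|f\|_\infty\exp\{12ks/(1-\varrho)\}.
$$

*Consequently,*

$$
|f_j|\le\|f\|_\infty\exp\{6k-(1-\varrho)j/3\}.\tag{A.1}
$$

**Proof.** Write the denominator as $\prod_{j\le k}(1-\alpha_jz)$ with $|\alpha_j|\le\varrho$, and let $\mathcal B=\prod(z-\bar\alpha_j)/(1-\alpha_jz)$. The function $f/\mathcal B$ is analytic in $|z|\ge1$, including at infinity. Hence $|f|\le\|f\|_\infty|\mathcal B|$ there. For $|z|=1+s$, each factor of $\mathcal B$ has squared modulus

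$$
1+\frac{(|z|^2-1)(1-|\alpha_j|^2)}{|1-\alpha_jz|^2}\le1+\frac{24s}{1-\varrho}.
$$

This proves the first claim. Cauchy's estimate with $s=(1-\varrho)/2$ gives (A.1). $\square$

**Proof of Lemma 2.1.** (i) By (A.1) and (C3), $\sum_{j>D}j|f_j|=O(n^{-r})\|f\|_\infty$. Hence $\|f\|_\infty\le2\sqrt{D+1}\|f\|$, and both claims follow by the Cauchy–Schwarz inequality.

(ii) We have $\|R-A\|\le MD^2n^{-1/2}$, so the lags up to $D$ contribute $O(\eta_n)$ to $\|R-A\|_*$. The remaining lags contribute $o(1)$ by (i) and (C1).

(iii) The $l$th coefficient of $\log\theta$ has modulus at most $n\rho^l$. It suffices to discretize the first $C\log(n/\epsilon)$ coefficients.

(iv) Let $\mathcal N(\epsilon)$ be the covering number of the admissible $\log\theta$ for $\|\cdot\|_\infty$. Discretizing the reciprocal roots gives, for $q\ge1$,

$$
\log\mathcal N(\epsilon)\le2q\log\frac{Cq}{(1-\rho_q)\epsilon}\le Cq\{\lambda_m+\log(1/\epsilon)\}.
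$$

Suppose that $\|\log\theta-\log\theta'\|_\infty\le\epsilon$. Then $u$ is within $C\epsilon\|u\|$ of $u\theta/\theta'=\sqrt n(A\theta-\phi)/(A\theta')$. The latter belongs to a space of dimension at most $p+q+2$ determined by $\theta'$. The vectors $u/(1+\|u\|)$ can therefore be covered by $\mathcal N(\epsilon)(C/\epsilon)^{p+q+2}$ balls of radius $C\epsilon$. Dudley's inequality gives the first bound.

If instead $\|\log\theta-\log\theta'\|_\infty\le\epsilon/n$, then $u$ is within $C\epsilon$ of $u(\phi/\theta')$, which lies in a space of dimension at most $p+2$. Thus $\mathcal N(\epsilon/n)(C/\epsilon)^{p+2}$ balls suffice, and (iii) gives the second bound. $\square$

**Proofs of (2.10) and (2.11).** We use Theorem 1.1 of Zaitsev [21], combined with the Strassen–Dudley theorem, in the following form. Let $X$ be a sum of independent centered vectors in $\mathbb R^d$, each of norm at most $\beta$. For each $t>0$, $X$ can be coupled with a centered Gaussian vector $X'$ having the same covariance, in such a way that

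$$
P(\|X-X'\|>t)\le Cd^{5/2}\exp\{-t/(Cd^{5/2}\beta)\},
$$

where $C$ is absolute.

Fix $I=I_i$, and put $X_{s,s'}=\sum_{t\in I}(\varepsilon_{t-s}\varepsilon_{t-s'}-1_{\{s=s'\}})$. Burkholder's inequality gives

$$
\|X_{s,s'}\|_{L^r}\le C_r\sqrt n+s1_{\{s=s'\}},\tag{A.2}
$$

where the last term accounts for the zero initial values. Moreover,

$$
\Gamma^{(i)}_{jk}=\frac N2\Sigma_{jk}+\sum_{l,l'}\psi_l\psi_{l'}X_{j+l,k+l'}.\tag{A.3}
$$

Since $\sum l|\psi_l|<\infty$ and $n-N=O(n^{1/4})$, Markov's inequality yields (2.11).

Consider the vector $(n/2)^{-1/2}(X_{0,l})_{0\le l\le J}$. Divide $I$ into blocks of length $\lfloor\sqrt n\rfloor$, the last possibly shorter, and delete the first $J$ summands of each block. The deleted terms contribute $O(J^{1/2}n^{-1/4})$ in $L^r$ to each coordinate. The retained block sums are independent and centered, and they involve only innovations from $I$. Their total has covariance matrix $\mathrm{diag}\{\mathrm{var}(\varepsilon_1^2),1,\ldots,1\}$ multiplied by a scalar $1+O(Jn^{-1/2})$.

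Each block sum has norm at most $J^{1/2}n^{-0.24}$ w.o.p. Truncating at this level and recentering changes means and covariances by $O(n^{-r})$ for every $r$. Apply Zaitsev's bound with $t=n^{-0.06}$, noting that $d^{5/2}\beta=O(n^{-0.09})$. After a negligible correction of the covariance, we obtain independent normal variables $g_{i,0},\ldots,g_{i,J}$, with variances $\mathrm{var}(\varepsilon_1^2),1,\ldots,1$, such that w.o.p.

$$
\max_{l\le J}|X_{0,l}-(n/2)^{1/2}g_{i,l}|\le n^{0.45}.
$$

Complete the sequence with independent $N(0,1)$ variables.

For $s,s'\le J$, the difference $X_{s,s'}-X_{0,|s-s'|}$ has $L^r$ norm $O(J)$. For $j,k\le D\le J/2$, the terms of (A.3) with $\max(j+l,k+l')>J$ have total $L^r$ norm $O(\sqrt n/J)$, by (A.2). The same bound holds for the corresponding Gaussian terms, with or without truncation at lag $J$. Both versions of (2.10) follow by Markov's inequality. $\square$

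The next lemma says that near-maximizers of a Gaussian process are usually close together. Bounds of this type appear in [3, 8, 15], and a short proof is included for completeness.

**Lemma A.2.** *Let $v$ and $c$ be continuous functions on a compact metric space, where $v$ is sequence-valued with the norm $\|\cdot\|_*$ and $c$ is real-valued. Let $g$ be a standard Gaussian sequence, and suppose that $\mathrm E\sup|\langle g,v\rangle|\le w$. Let $\mathcal D$ be the $\ell^2$ diameter of the set of values of $v$ at which $\langle g,v\rangle-c$ is within $\epsilon$ of its maximum. Then $P(\mathcal D>x)\le4\pi\epsilon w/x^2$.*

**Proof.** Denote the maximum by $F(g)$, and let $g'$ be an independent copy of $g$. The variable $H=\mathrm E\{F(g+tg')\mid g\}-F(g)$ is nonnegative by convexity, and

$$
\mathrm EH=\mathrm EF(\sqrt{1+t^2}\,g)-\mathrm EF(g)\le t^2w/2.
$$

Retaining only two near-maximizers in $F(g+tg')$ gives $H\ge t\mathcal D/\sqrt{2\pi}-\epsilon$. Take $t=2\sqrt{2\pi}\,\epsilon/x$ and apply Markov's inequality. $\square$

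**Proof of (2.17).** Put $H=R/A$, $H'=R'/A$ and $f=|H|^2-|H'|^2$. Integrals and norms are taken with respect to normalized measure on the unit circle. By the mean value theorem, $\log|H|^2-\log|H'|^2=fw$ with $M^{-4}\le w\le M^4$.

The functions $\log H$ and $\log H'$ are analytic in the disc and vanish at zero, so $\int fw=0$. Hence $|\int f|\le C\|f-\int f\|$, and

$$
\|f\|\le C\Big\|f-\int f\Big\|\le Cn^{-1/2}\|\Phi(R)-\Phi(R')\|.
$$

An analytic function vanishing at zero has $\sqrt2$ times the norm of its real part. Thus $\|H-H'\|\le M^2\|\log H-\log H'\|\le C\|f\|$, and (2.17) follows. $\square$

## Appendix B: Proofs of (3.2), (3.7) and (4.10)

**Proof of (3.2).** Let $R=\phi/\theta\in\Pi_m$, and write $\phi=\prod_{i\le p}(1-\beta_iz)$ with $|\beta_i|<1$. Then $\|\log\phi\|\le2p$ and $\|\log R\|\le\sqrt2\log M$. The $l$th coefficient of $\log\theta$ therefore has modulus at most $\min\{C(1+p),n\rho^l\}$. It follows that the derivative of $\log\theta$ is bounded by $C(1+p)\log^2n$ on $|z|\le1+1/\log n$.

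Put $\varrho=1+\{(1+p)\log^2n\}^{-1}$. For $|z|=1$ we then have $|\theta(z/\varrho)/\theta(\varrho z)|\le C$. Also,

$$
|1-\beta_i\varrho z|^2-|\varrho-\beta_iz|^2=(1-\varrho^2)(1-|\beta_i|^2)\le0,
$$

so $|\phi(\varrho z)|\le\varrho^p|\phi(z/\varrho)|$. Hence $|R(\varrho z)|\le C|R(z/\varrho)|\le CM$, and $|r_j|\le C\varrho^{-j}$. The coefficients of $R$ beyond lag $(1+p)\log^4n$ thus have sum of squares $o(1/n)$. Since $\|u\|^2\ge nM^{-2}\|R-A\|^2$, (3.2) follows. $\square$

**Proof of (3.7).** Let $\Lambda$ be the largest integer with $(2/\rho)^\Lambda\le n^{1/(3s)}$, so that $\Lambda$ is of order $\log n$. Put $p=\lceil k_n\Lambda^{-1+1/(2s)}\rceil$. We first approximate $A$ using $p$ poles close to the unit circle. We then imitate these poles by many more poles that respect the margin. The poles are placed at the quantiles of a density, a standard device in weighted approximation [18].

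*Step 1: the poles.* Let

$$
\nu(t)=1+\sum_{1\le l<\Lambda}(1-l/\Lambda)\cos lt,\qquad\varphi(t)=\int_0^t\nu.
$$

Nonnegativity of the Fejér kernel gives $\nu\ge1/2$. Also $\nu(t)\ge\Lambda/4$ for $|t|\le1/\Lambda$. For $j$ modulo $p$, put $t_j=\varphi^{-1}(2\pi j/p)$, and define

$$
\varrho=1-1/\Lambda,\qquad\alpha_j=\varrho e^{it_j},\qquad\chi(z)=\prod_j(1-\alpha_jz).
$$

The polynomial $\chi$ is real, and at least $cp$ of the $t_j$ lie in $[-1/\Lambda,1/\Lambda]$ modulo $2\pi$. The Poisson summation formula gives, for $l\ge1$,

$$
\frac1p\sum_je^{ilt_j}=\sum_{k\in\mathbb Z}\frac1{2\pi}\int_0^{2\pi}e^{ilt+ikp\varphi(t)}\nu(t)\,dt.
$$

The term $k=0$ equals $(1-l/\Lambda)_+/2$. On the strip $|\operatorname{Im}t|\le y:=1/(8\Lambda^2)$ we have $|\nu'|\le2\Lambda^2$, and hence $\operatorname{Re}\nu\ge1/4$. Moving the contour to $\operatorname{Im}t=y\operatorname{sgn}k$ bounds the $k$th term by $C\Lambda e^{-|k|py/8}$ when $k\ne0$ and $l\le p/8$. For $l>p/8$, the factor $\varrho^l$ is negligible. Consequently, uniformly on the unit disc and for every $r$,

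$$
\log\chi=-pQ+O(n^{-r}),\qquad Q(z):=\frac12\sum_{1\le l<\Lambda}(1-l/\Lambda)\frac{(\varrho z)^l}{l}.\tag{B.1}
$$

*Step 2: approximation of $A$.* We have

$$
A(z)=1+c_0z\int_0^1\frac{w(x)\,dx}{1-xz},\qquad w(x)=\frac{\{\log(1/x)\}^{s-1}}{\Gamma(s)}.
$$

Let $\mathcal B(z)=z^p\chi(1/z)/\chi(z)$, and define $\phi$ by

$$
\frac{\phi(z)}{\chi(z)}=1+c_0z\int_0^1\frac{1-\mathcal B(x)\mathcal B(z)}{1-xz}\,w(x)\,dx.
$$

The polynomial $\chi(z)\{1-\mathcal B(x)\mathcal B(z)\}$ has degree at most $p$ and vanishes at $z=1/x$. Hence $\phi$ is a real polynomial of degree at most $p$ with $\phi(0)=1$. Since $|\mathcal B|=1$ on the unit circle,

$$
\|A-\phi/\chi\|\le c_0\int_0^1|\mathcal B(x)|(1-x^2)^{-1/2}w(x)\,dx.
$$

For $|t_j|\le1/\Lambda$ and $0<x<1$,

$$
1-\Big|\frac{x-\bar\alpha_j}{1-\alpha_jx}\Big|^2\ge\frac{(1-x)/\Lambda}{(1-x+2/\Lambda)^2}\ge\frac19\min\{\Lambda(1-x),1/\Lambda\}.
$$

Therefore $|\mathcal B(x)|\le e^{-cp\Lambda(1-x)}+e^{-cp/\Lambda}$, and integration gives

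$$
\|A-\phi/\chi\|\le C(p\Lambda)^{1/2-s}.\tag{B.2}
$$

*Step 3: an admissible denominator.* Put $X=p(2/\rho)^\Lambda$ and $q=\lceil4X\rceil$, so that $p+q\le n^{1/s}\le K_n$. Let $\theta$ be the Taylor polynomial of $e^{-pQ}$ of degree $q$. Since $|pQ|\le X$ on $|z|\le2/\rho$, Cauchy's estimate gives

$$
|\theta e^{pQ}-1|\le2^{-q}e^{2X}\le e^{-X/2}\qquad\text{on }|z|\le1/\rho.
$$

Thus $\theta$ has no zero in this disc. By (B.1), $\|\chi/\theta-1\|_\infty=O(n^{-r})$ for every $r$. With (B.2), this shows that $R=\phi/\theta$ is admissible and satisfies $\|u\|^2\le Cn(p\Lambda)^{1-2s}\le Cp$. By Lemma 2.1(ii), $R\in\Pi_{(p,q)}$, and (3.7) follows. $\square$

**Proof of (4.10).** Put $d=\max(p,q-13p)$, so that $d\ge k/15$. If $b_m>d/64$, there is nothing to prove. Otherwise let $R_0=\phi_0/\theta_0$ attain $b_m$, with error $u_0$. We claim that there is a nonrandom space $V$ of dimension $d$ with the following property: for each $v\in V$ with $\|v\|^2\le d$, some $R'\in\Pi_m$ satisfies

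$$
\|u'-u_0-v\|_*=O(\eta_n).\tag{B.3}
$$

Below, $\chi$ ranges over the real polynomials of degree at most $d$ with $\chi(0)=0$. If $d=p$, take $V=\{\chi/(A\theta_0)\}$ and vary only the numerator. The claim then follows from Lemma 2.1(ii).

Suppose that $d=q-13p$. Let $\beta_1,\ldots,\beta_p$ and $\alpha_1,\ldots,\alpha_q$ be the reciprocal roots of $\phi_0$ and $\theta_0$, padded with zeros. Write $P_\alpha(z)=(1-|\alpha|^2)/|1-\alpha z|^2$ for the Poisson kernel. On the unit circle,

$$
\sum_jP_{\alpha_j}=q-p+\sum_iP_{\beta_i}+2\operatorname{Re}\Big(z\frac{d}{dz}\log R_0\Big)\le2q+\sum_iP_{\beta_i}.
$$

The inequality holds for large $q$, because $\|R_0\|_*\le C$ by Lemma 2.1(ii).

Let $l$ be the number of $j$ with $|\alpha_j|>1-1/(8q)$. Integrate the inequality, in normalized measure, over the union of the arcs of half-length $1/(8q)$ centered at the peaks of these $l$ kernels. Each of these kernels has mass at least $1/(2\pi)$ there, and the union has measure at most $l/(8\pi q)$. Thus $l/(2\pi)\le l/(4\pi)+p$, and so $l\le13p$.

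Let $\theta_1$ be the real factor of $\theta_0$ formed from the other $q-l\ge d$ values $\alpha_j$, and take $V=\{R_0\chi/(A\theta_1)\}$. Write $v=\sqrt nR_0f/A$ with $f=\chi/\theta_1$. Lemma 2.1(i) gives $\|f\|_*\le CD^3n^{-1/2}$. By Lemma A.1, $|f|\le e^6\|f\|_\infty<1$ on $|z|\le1+1/(16q^2)$. Since $\omega>2$, this disc contains $|z|\le1/\rho_q$ for large $q$.

It follows that $\theta_0(1+f)$ is a polynomial of degree at most $q$ with no zero in $|z|<1/\rho_q$. So $R'=R_0/(1+f)$ is admissible, and

$$
u'-u_0-v=-\sqrt n\,\frac{R_0}{A}\,\frac{f^2}{1+f}.
$$

This proves (B.3), and $R'\in\Pi_m$ by Lemma 2.1(ii).

Now let $g_V$ be the projection of $g$ on $V$, and take $v=g_V/4$. For large $d$ and $n$, with probability at least $3/4$,

$$
0.9d\le\|g_V\|^2\le2d,\qquad|\langle g,u_0\rangle|\le0.01d,\qquad\sup_j|g_j|/j\le D,\qquad W_m(g)\le C(k\log k)^{1/2}.
$$

On this event,

$$
2\langle g,u'\rangle-2\|u'\|^2\ge\tfrac14\|g_V\|^2-4b_m-0.02d-1\ge d/8+1.
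$$

By (2.13), $d/16\le\langle g,\hat u_m\rangle\le W_m(g)(1+\|\hat u_m\|)$. Hence $\|\hat u_m\|^2\ge ck/\log k$ with probability at least $1/2$, which proves (4.10). $\square$
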